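\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Resource Bounds for Hierarchical Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nokleby, Bajwa, Calderbank, and Aazhang showed that hierarchical averaging reaches consensus in a random wireless network with small time, bandwidth, and energy. We give a shorter, self-contained proof of their theorem. Bandwidth and energy are both controlled by one count, the number of senders per cell, because each sender pays a bounded price per unit area of the cell it addresses. The proof needs no two-sided concentration of cluster sizes, no graph-coloring theorem, and no geometric series. It also covers path-loss exponent four and improves the energy bound for random phases.
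\end{abstract}

\section{Introduction}
Suppose that $N$ sensors hold real numbers $z_1(0),\dots,z_N(0)$, and that all of them must learn the mean $z_{\mathrm{ave}}$. This is the problem of {\em averaging consensus}. When the sensors communicate by radio, a solution spends time, bandwidth, and energy, and the three compete: a stronger transmission moves information farther, but it costs more and blocks its frequency over a larger region.

Nokleby, Bajwa, Calderbank, and Aazhang \cite{NBCA} designed {\em hierarchical averaging} to keep all three costs low. Their main result \cite[Theorem 5]{NBCA} concerns path-loss exponents $2\le\alpha<4$ and a design parameter $0<\kappa\le1$. It states that, with high probability, the elapsed time and the time-bandwidth product are $O(N^\kappa)$, and that the energy is $O(N^{1-\alpha/2+\kappa\alpha/2})$ for fixed channel phases and $O(N^{\kappa\alpha/2})$ for uniformly random phases.\footnote{Asymptotics are for $N\to\infty$. Implied constants may depend on the fixed parameters $\alpha,\kappa,\gamma,G,K$, but not on the tolerance $\epsilon$ or the node locations.}

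Their proof first determines the order of the size of every cluster at every layer, using a concentration lemma from \cite{OLT}. It bounds bandwidth through Brooks' theorem, with one neighbor count for the first slot and another for the later slots. It then derives three asymptotic formulas for transmit power and sums a different geometric series for each phase model. This prompts the question: {\em Is there a single reason behind these bounds?}

\subsection{Contributions}
First, in Section \ref{sect:prelim} we recall the model of \cite{NBCA}, writing both phase assumptions in one formula.

Next, in Section \ref{sect:main} we prove the theorem, for the same algorithm. Define the {\em load} of a time slot to be the largest number of senders that address one cell. We show that in every slot the bandwidth is at most $25$ times the load, and the total power is at most a fixed price times the load. After the first slot the load is at most four, so adding over slots is immediate. Randomness enters only to ensure that no smallest cell is empty or overcrowded. The proof invokes no outside result.

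The argument also gives slightly more. It includes $\alpha=4$, and it lowers the uniform-phase energy bound to $O(N^\kappa)$. It needs no special care at $\alpha=2$, where the uniform-phase series in \cite{NBCA} has ratio one and, as printed, contributes an extra factor $\log N$.

Finally, in Section \ref{sect:quant} we observe that the quantized version of the theorem follows as a corollary.

\subsection{Prior Work}
Much of the consensus literature counts transmissions over a fixed graph, as in randomized gossip \cite{Boyd} and path averaging \cite{Benezit}. Recursive partitions are used for capacity scaling in \cite{OLT}, for gossip in \cite{TR}, and for the energy-latency tradeoff of delivering a sum to one node in \cite{BBAW}. The closest work is \cite{NBCA}, with its conference precursors \cite{ICASSP,Asilomar}. The model, the algorithm, its exactness, and the power bound (\ref{eqn:cap}) are taken from \cite{NBCA}. We know of no later proof of the theorem.

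Our tools are familiar. Periodic channel reuse is standard in cellular networks and appears as the 9-TDMA schedule of \cite{OLT}. Charging squared lengths to cell areas is a standard device for geometric graphs; see \cite{BE} for worst-case bounds on sums of powers of edge lengths. Lemma \ref{lem:bins} is a textbook balls-and-bins estimate \cite{MU}. What we add is the reduction of the resource bounds to the load, and the observation that one node in each smallest cell already supplies enough coherent gain.

\section{Preliminaries}\label{sect:prelim}
\subsection{System Model}
The nodes are placed independently and uniformly in $[0,1)^2$. We write $d_{mn}$ for the distance between nodes $m$ and $n$; almost surely no two nodes coincide. Time is divided into slots of $K$ channel uses.

\subsubsection{Propagation}
In each slot the nodes are partitioned into {\em senders}. A sender $S$ is a nonempty set of nodes that hold a common value and transmit it jointly, each at power $P_S$. A node $n\notin S$ receives power
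\begin{equation}\label{eqn:received}
 R_{S,n}=GP_S\Big(\sum_{m\in S}d_{mn}^{-\alpha/\beta}\Big)^{\beta},
\end{equation}
where $G>0$ is a constant. For {\em fixed phase}, amplitudes add and $\beta=2$. For {\em uniform phase}, powers add and $\beta=1$. The two models agree when $S$ is a single node.

\subsubsection{Connectivity}
Node $n$ {\em hears} $S$ if $R_{S,n}\ge\gamma$, where $\gamma>0$ is a threshold. In that case it learns the value of $S$ exactly. A signal below the threshold causes no interference.

\subsubsection{Frequencies}
Two senders are {\em adjacent} if a member of either one hears the other. Distinct senders that are at most two hops apart must use different frequencies. Let $B(t)$ be the least number of frequencies for which this is possible in slot $t$.

\subsection{Performance Metrics}
The averaging time $T_\epsilon$ is the first $t$ at which the event $\|\mathbf z(t)-z_{\mathrm{ave}}\mathbf 1\|\ge\epsilon\|\mathbf z(0)\|$ has probability at most $\epsilon$, for the worst nonzero $\mathbf z(0)$. Here $\mathbf z(t)$ lists the nodes' estimates after slot $t$. Let $P(t)=\sum_S|S|P_S$ be the total power in slot $t$. The time-bandwidth product and the transmit energy are
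\begin{equation*}
 B_\epsilon=K\sum_{t=1}^{T_\epsilon}B(t),\qquad
 E_\epsilon=K\sum_{t=1}^{T_\epsilon}P(t).
\end{equation*}

\section{Hierarchical Averaging}\label{sect:main}
We describe the partition and the algorithm of \cite{NBCA}, and then bound the resources they use.

\subsection{Hierarchical Partitioning}
Let $T=\max\{1,\lceil\log_4N^{1-\kappa}\rceil\}$; the maximum ensures that there is a slot when $\kappa=1$. For $1\le t\le T$, {\em layer} $t$ is the grid that divides the unit square into half-open square cells of area $A_t=4^{t-T}$ and diameter $M_t=\sqrt{2A_t}$. Each cell above layer one is the union of four cells of the layer below, and layer $T$ is a single cell.

The expected number of nodes in a layer-one cell is $\mu=NA_1$. By the choice of $T$,
\begin{equation}\label{eqn:mu}
 N^\kappa\le\mu\le4N^\kappa .
\end{equation}

\begin{lemma}\label{lem:bins}
With probability at least $1-2Ne^{-N^\kappa}$, every layer-one cell contains at least one and at most $3\mu$ nodes.
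\end{lemma}
\begin{IEEEproof}
Let $X$ be the number of nodes in a given cell. Then $\Pr(X=0)=(1-A_1)^N\le e^{-\mu}$. Markov's inequality applied to $2^X$ gives
\begin{equation*}
 \Pr(X>3\mu)\le 8^{-\mu}(1+A_1)^N\le(e/8)^\mu\le e^{-\mu}.
\end{equation*}
Add these bounds over the $N/\mu\le N$ cells.
\end{IEEEproof}

\subsection{Algorithm Description}
In slot $1$ every node is a sender. In slot $t\ge2$ the nodes of each nonempty layer-$(t-1)$ cell form a sender. In every slot $t$, each sender broadcasts its estimate to the layer-$t$ cell that contains it.

Each node then adds the values of all senders in its layer-$t$ cell, its own included. It divides the sum by $\mu$ if $t=1$ and by $4$ otherwise. By induction, its estimate after slot $t$ is the sum of the initial values in that cell divided by $NA_t$. Since $A_T=1$, every node holds exactly $z_{\mathrm{ave}}$ after slot $T$.

It remains to specify the powers. For a sender $S$ in slot $t$, put
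\begin{equation}\label{eqn:cap}
 \bar P_S=\frac{\gamma M_t^\alpha}{G|S|^\beta}.
\end{equation}
At this power, (\ref{eqn:received}) reads
\begin{equation}\label{eqn:range}
 \frac{R_{S,n}}{\gamma}
 =\bigg(\frac1{|S|}\sum_{m\in S}\Big(\frac{M_t}{d_{mn}}\Big)^{\alpha/\beta}\bigg)^{\beta}.
\end{equation}
If $n$ is in the cell addressed by $S$, every term of the average is at least one, so $n$ hears $S$. We allow any power $P_S\le\bar P_S$ that reaches all nodes of that cell. This covers the least sufficient power, which is the choice in \cite{NBCA}, as well as $\bar P_S$ itself.

The next theorem contains \cite[Theorem 5]{NBCA}, because $\log N=O(N^\kappa)$ and $N^\kappa\le N^{\kappa\alpha/2}$.

\begin{theorem}\label{thm:main}
Let $2\le\alpha\le4$ and $0<\kappa\le1$. With probability at least $1-2Ne^{-N^\kappa}$, hierarchical averaging satisfies, for every $\epsilon>0$,
\begin{align*}
 T_\epsilon&=O(\log N),\qquad B_\epsilon=O(N^\kappa),\\
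 E_\epsilon&=\begin{cases}
 O(N^{1-\alpha/2+\kappa\alpha/2}),&\text{fixed phase},\\
 O(N^\kappa),&\text{uniform phase}.
 \end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
Consensus is exact after slot $T$, so $T_\epsilon\le T=O(\log N)$. Assume the event of Lemma \ref{lem:bins}. Let the load $L_t$ be the largest number of slot-$t$ senders in one layer-$t$ cell. Then $L_1\le3\mu$ and $L_t\le4$ for $t\ge2$, so
\begin{equation*}
 \Lambda:=\sum_{t=1}^TL_t\le3\mu+4T=O(N^\kappa).
\end{equation*}

{\em Bandwidth.} Number the senders within each layer-$t$ cell. Give the $i$th sender of the cell in column $j$ and row $k$ the frequency
\begin{equation*}
 (i,\ j\bmod5,\ k\bmod5).
\end{equation*}
By (\ref{eqn:range}) and $P_S\le\bar P_S$, a node that hears $S$ lies within $M_t$ of some member of $S$. As $M_t$ is less than two side lengths, a hop changes $j$ and $k$ by at most two each, and two hops by at most four. Thus two senders within two hops that share a frequency have the same $j$, $k$, and $i$, and they coincide. Hence $B(t)\le25L_t$, and
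\begin{equation}\label{eqn:B}
 B_\epsilon\le25K\Lambda .
\end{equation}

{\em Energy.} Put $c=2^{\alpha/2}\gamma/G$ and $\eta=\alpha/2-1$, so that $0\le\eta\le1$. By (\ref{eqn:cap}), the power a sender spends per unit area of the cell it addresses satisfies
\begin{equation}\label{eqn:price}
 \frac{|S|P_S}{A_t}\le\frac{cA_t^\eta}{|S|^{\beta-1}} .
\end{equation}
For uniform phase the right side is at most $p:=c$. For fixed phase, note that $|S|\ge A_t/(4A_1)$. This is trivial for $t=1$, and for $t\ge2$ the sender has a node in each of $A_{t-1}/A_1$ layer-one cells. Therefore
\begin{equation*}
 (A_t/A_1)^\eta\le A_t/A_1\le4|S|,
\end{equation*}
and the right side of (\ref{eqn:price}) is at most $p:=4cA_1^\eta$.

In either case the price $p$ does not depend on $t$. The layer-$t$ cells have total area one, and each is addressed by at most $L_t$ senders. Hence $P(t)\le pL_t$, and
\begin{equation}\label{eqn:E}
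 E_\epsilon\le Kp\Lambda .
\end{equation}
Finally, $p=O(1)$ for uniform phase, and (\ref{eqn:mu}) gives $p=O(N^{(\kappa-1)(\alpha/2-1)})$ for fixed phase. Substituting $\Lambda=O(N^\kappa)$ in (\ref{eqn:B}) and (\ref{eqn:E}) proves the theorem.
\end{IEEEproof}

We add two remarks, neither of which is needed above. First, the uniform-phase energy bound holds for {\em every} placement of the nodes. Slot $1$ has $N$ senders, so $P(1)\le NcA_1=c\mu$, and every later slot has $P(t)\le4c$.

Second, one may prefer to fix the powers in advance, replacing $|S|$ in (\ref{eqn:cap}) by $4^{t-2}\mu/2$ for $t\ge2$. This variant needs one more estimate. Markov's inequality for $2^{-X}$ gives $\Pr(X<\mu/2)\le(2/e)^{\mu/2}$, so with high probability all layer-one counts lie in $[\mu/2,3\mu]$. The preset power then lies in $[\bar P_S,36\bar P_S]$, so it reaches the cell, and by (\ref{eqn:range}) its range is at most $6M_t$. The proof applies with $36p$ in place of $p$ and modulus $19$ in place of $5$.

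\section{Quantization}\label{sect:quant}
For finite-rate links, \cite{NBCA} models dithered quantization as additive noise. In each slot, the value of each sender is perturbed by an independent error, uniform on $[-\Delta/2,\Delta/2)$, where $\Delta=1/\lfloor(1+\gamma)^K\rfloor$. We adopt this model and let $\sigma^2$ be the mean squared error after $T$ slots. Since (\ref{eqn:B}) and (\ref{eqn:E}) are explicit in $\gamma$ and $K$, we recover the tradeoff of \cite[Theorem 7]{NBCA}. The variance calculation follows that paper.

\begin{corollary}
Let $2\le\alpha\le4$, $0<\kappa<1$, and $\gamma=N^u$ with $u\ge0$. With high probability, the time-bandwidth product is $O(KN^\kappa)$, the energy bounds of Theorem \ref{thm:main} hold with an extra factor $KN^u$, and $\sigma^2=\Theta(N^{-2Ku})$ for each fixed $K$.
\end{corollary}
\begin{IEEEproof}
Assume the event of Lemma \ref{lem:bins}. The bounds (\ref{eqn:B}) and (\ref{eqn:E}) cover all $T$ slots, and $p$ is proportional to $\gamma$. This gives the resource claims. Each of the $N$ errors of slot $1$ enters the final estimate with weight $1/N$. Each of the $1/A_{t-1}$ errors of slot $t\ge2$ enters with weight $A_{t-1}$. By independence,
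\begin{equation*}
 \sigma^2=\frac{\Delta^2}{12}\Big(\frac1N+A_1+\dots+A_{T-1}\Big).
\end{equation*}
For large $N$ we have $T\ge2$, so the bracket lies between $1/4$ and $4/3$. Since $\Delta=\Theta(N^{-Ku})$, the claim follows.
\end{IEEEproof}

\section{Conclusion}
The cost of hierarchical averaging is governed by the number of senders per cell. Bandwidth is bounded by this number because a signal travels only a cell diameter. Energy is bounded by it because a sender pays by area and the cells tile the square. The argument also explains the range of path-loss exponents. For $\alpha\ge2$ the price per unit area is bounded. For $\alpha\le4$ coherent combining offsets its growth from layer to layer, so that every slot is charged, up to a constant, at the price of the first.

\end{document}
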